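\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\err}{\mathit{err}}

\title{The Exact Price of Anarchy\\ of Coalition Formation in Federated Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In federated learning, agents average their locally trained models, gaining data at the risk of adding bias. When each agent chooses its partners so as to minimize its own error, the resulting coalitions need not minimize the error of the population. Donahue and Kleinberg modeled this choice as a hedonic game and proved that an individually stable partition has at most 9 times the optimal total error. Their example of an inefficient stable partition has ratio 1.0045. In this work, we close the gap. First, we give a lower bound on the optimal error that can be evaluated one coalition at a time. Next, we use it to prove that every stable partition has at most $3/2$ times the optimal error, with no restriction on the number of agents or their sample sizes. Finally, we give matching constructions, which determine the Price of Anarchy for every number of agents: it is $1$ for at most two agents, $5/4$ for three, and $3/2$ for four or more. The same values hold for core stability.
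\end{abstract}

\section{Introduction}

An organization with a small dataset can often improve its predictions by cooperating with others. Federated learning lets it do so without handing over any records: each participant fits a model locally, and the fitted parameters are averaged \citep{mcmahan}. The average has less variance than a local model. However, participants draw their data from different distributions, so the average is also biased, especially for those who carry little weight in it. A participant may therefore welcome some partners and refuse others.

\citet{DKa} studied these preferences as a \emph{hedonic game}, in which players split into coalitions and each pays the expected error of its coalition's model on its own distribution. Two kinds of partition are of interest. A \emph{stable} partition is one that self-interested players will not change, and an \emph{optimal} partition is one that minimizes the average error per data point. The worst ratio between the costs of the two is the \emph{Price of Anarchy} \citep{KP}.

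\citet{DKb} proved that this ratio is at most 9 for individually stable partitions, and gave an instance where it is about 1.0045. These two numbers support very different conclusions. At one end of the range, letting players choose their partners is essentially free. At the other, it can cost nearly an order of magnitude in error.

\paragraph{The present work: Tight bounds on the cost of stability}

We determine the Price of Anarchy of this game exactly. It is $3/2$, and four players are enough to approach this value. For three players it is $5/4$, and for fewer it is $1$. The results hold for both individual stability and core stability.

Section \ref{sec:opt} studies the optimum. Its main result bounds the optimal cost from below by a sum over players plus a correction, and shows that the correction is at least the smallest correction of any block in any partition. Section \ref{sec:poa} proves the Price of Anarchy bounds. Rather than comparing each player's best and worst possible errors, we compare whole coalitions with their share of the lower bound. Most coalitions cost at most $3/2$ times their share, and stability limits how much the others can overspend.

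The worst-case instances have a simple form. A player with a great deal of data admits partners up to the point where one more would hurt it slightly, and then shuts out a player with very little data. The same instances show that the Price of Anarchy is unbounded when all players' errors are weighted equally (Appendix \ref{app:other}).

\section{Related work}

\paragraph{Federated learning}

Weighted parameter averaging is the basic aggregation rule of \citet{mcmahan}. Clustered federated learning handles heterogeneous data by training separate models for separate groups \citep{sattler}. In that setting an algorithm selects the groups, while here the participants do.

\paragraph{Game theory in federated learning}

The model we use is due to \citet{DKa}, who derived its error formula and constructed individually stable partitions when players come in two sizes. The closest work to ours is \citet{DKb}, which gives an algorithm for an optimal partition and the bound of 9. To our knowledge that bound has not been improved; it is the one quoted in the recent paper of \citet{hasan}. \citet{DKc} study fairness in the same model.

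Other work considers efficiency and stability in different games. \citet{hasan} gives welfare guarantees for coalition formation with monetary transfers. \citet{blum} and \citet{procaccia} study equilibria in which agents decide how many samples to contribute, and \citet{chaudhury} study core stability of a single shared predictor.

\section{Model and assumptions}\label{sec:model}

There are $M$ players, and we write $P$ for the set of all of them. Player $i$ has $n_i\ge 1$ samples, and these numbers are common knowledge. A \emph{coalition} is a nonempty set of players. Its members all use the average of their local estimates, weighted by the $n_i$. We write $C+i$ for $C\cup\{i\}$.

\subsection{Theoretical model of federation from \citet{DKa}}

Each player estimates the mean of its own distribution. The pairs (true mean, sampling variance) are drawn independently from a common prior. Let $\mu_e>0$ be the expected sampling variance and let $\sigma^2>0$ be the variance of the true means. The following formula defines the game, and it is the only outside result that our proofs use.

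\begin{lemma}[\citealp{DKa}; Lemma 1 in \citealp{DKb}]\label{lem:error}
The expected squared error of player $j$ in a coalition $C$ containing it is
\[
\err_j(C)=\frac{\mu_e}{\sum_{i\in C}n_i}
+\sigma^2\,\frac{\sum_{i\in C\setminus\{j\}}n_i^2+\bigl(\sum_{i\in C\setminus\{j\}}n_i\bigr)^2}{\bigl(\sum_{i\in C}n_i\bigr)^2}.
\]
\end{lemma}

As in \citet{DKb}, the cost of a partition $\Pi$ is $f_w(\Pi)=\sum_{C\in\Pi}\sum_{j\in C}n_j\,\err_j(C)$, and a partition of least cost is \emph{optimal}. Numbered results from that paper are cited according to its arXiv version.

The stability notions are the standard ones \citep{BJ}. A coalition is \emph{individually rational} if none of its members has strictly lower error alone. A partition $\Pi$ is \emph{individually stable} if no player can strictly lower its error by joining some $C\in\Pi\cup\{\emptyset\}$ without raising the error of a member of $C$. It is \emph{core stable} if there is no coalition in which every member has strictly lower error than in $\Pi$. We treat both notions at once.

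\begin{definition}
A coalition $C$ \emph{welcomes} a player $i\notin C$ if every member of $C$ has strictly lower error in $C+i$ than in $C$. A partition is \emph{weakly stable} if all its coalitions are individually rational, and no player can strictly lower its error by moving to a coalition of the partition that welcomes it.
\end{definition}

Individually stable partitions and core stable partitions are both weakly stable.

\subsection{Rescaling the game}

Define the \emph{size} of player $i$ to be $x_i=n_i\sigma^2/\mu_e$. A player is \emph{small} if $x_i<1$ and \emph{large} otherwise. We rescale errors and costs by setting
\[
e_j(C)=\frac{\err_j(C)}{\sigma^2},\qquad c(C)=\sum_{j\in C}x_je_j(C),\qquad c(\Pi)=\sum_{C\in\Pi}c(C)=\frac{f_w(\Pi)}{\mu_e}.
\]
A player alone has error $1/x_j$ and cost $1$. For a coalition $C$, let
\[
N_C=\sum_{i\in C}x_i,\qquad q_C=\frac{\sum_{i\in C}x_i^2}{N_C},\qquad m_C=\max_{i\in C}x_i,\qquad t_C=N_C-m_C,\qquad d_C=m_C-q_C.
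\]
Thus $q_C$ is a weighted average of the sizes in $C$. We omit subscripts when the coalition is clear. Our upper bounds hold for arbitrary positive real sizes. Conversely, any positive rational sizes arise from integer sample counts, by taking $\mu_e/\sigma^2$ to be a common denominator.

The next lemma collects the formulas we need. Parts (a) and (b) are forms of Lemmas 2 and 5 of \citet{DKb}. All four parts are verified in Appendix \ref{app:opt}.

\begin{lemma}\label{lem:formulas}
Let $C$ be a coalition, let $j\in C$, and let $i\notin C$ have size $x$.
\begin{enumerate}
\item[(a)] $e_j(C)=1+\dfrac{1+q-2x_j}{N}$ and $c(C)=1+N-q=1+t+d$.
\item[(b)] Let $\lambda=c(C+i)-c(C)$. Then $\lambda=\dfrac{x(N+q)}{N+x}$ and $x\,e_i(C+i)=1-\dfrac{N(1-\lambda)}{N+x}$. In particular, $i$ strictly prefers $C+i$ to being alone if and only if $\lambda<1$, and is indifferent if and only if $\lambda=1$.
\item[(c)] $C$ welcomes $i$ if and only if $F_C(x)>0$, where
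\[
F_C(x)=(1+q-2m)(N+x)-N(x-q)=(1-2d)N-x(N+m+d-1).
\]
If $F_C(x)<0$, then the arrival of $i$ strictly hurts a largest member of $C$.
\item[(d)] $m^2\le Nq$, $\;2m\le N+q$, and $0\le d\le t$.
\end{enumerate}
\end{lemma}

\section{Optimality}\label{sec:opt}

For a set $X$ of players, let $\OPT(X)$ be the least rescaled cost of a partition of $X$. We compare costs with the additive quantity
\[
w(X)=\sum_{i\in X}\min(x_i,1).
\]
For a coalition $Z$, Lemma \ref{lem:formulas}(a) gives
\begin{equation}\label{eq:g}
g(Z):=c(Z)-w(Z)=1-q_Z+\sum_{i\in Z}\max(x_i-1,0).
\end{equation}
This is nonnegative because $q_Z\le m_Z$. We put $g(\emptyset)=0$.

\begin{definition}
The \emph{overhead} of a set $X$ of players is
\[
\gamma(X)=\min\{g(Z): Z\subseteq X \text{ and } Z \text{ contains every small player of } X\}.
\]
\end{definition}

\subsection{Bounding the cost of an optimal arrangement}

The overhead is exactly the amount by which the optimum exceeds $w$. Moreover, pooling several groups of players cannot push it below the overheads of all the groups. Proofs for this section appear in Appendix \ref{app:opt}.

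\begin{theorem}\label{thm:opt}
For any partition of a set $X$ of players into blocks $X_1,\dots,X_r$,
\[
\OPT(X)-w(X)=\gamma(X)\ge\min_{1\le j\le r}\gamma(X_j).
\]
\end{theorem}

\paragraph{Statement and description of supporting lemmas}

The equality in Theorem \ref{thm:opt} comes from the following structural fact. It is a weak form of Theorem 1 of \citet{DKb}, and we reprove it using their merging operation.

\begin{lemma}[One coalition suffices]\label{lem:one}
Every set of players has an optimal partition in which all blocks, with at most one exception, consist of a single large player.
\end{lemma}

To apply Theorem \ref{thm:opt}, we need to know the overheads of the blocks. Lemma \ref{lem:ir} gives the exact value for a coalition of a stable partition, and Lemma \ref{lem:trunc} gives an estimate for an arbitrary set.

\begin{lemma}[Individual rationality implies optimality]\label{lem:ir}
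If $C$ is individually rational, then $\gamma(C)=g(C)$. Equivalently, $c(C)=\OPT(C)$.
\end{lemma}

\begin{lemma}[Truncation]\label{lem:trunc}
For every nonempty set $X$ of players,
\[
\gamma(X)\ge\frac{1}{w(X)}\sum_{i\in X,\ x_i<1}x_i(1-x_i).
\]
\end{lemma}

\section{Price of Anarchy}\label{sec:poa}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Partition & $\err_1$ & $\err_2=\err_3$ & $\err_4$ & $f_w$\\ \hline
$\{1\},\{2\},\{3\},\{4\}$ & 100 & 3.8462 & 0.01000000 & 400.0\\ \hline
$\{1\},\{2,3,4\}$ & 100 & 1.9945 & 0.00998841 & 303.6\\ \hline
$\{1,2,3,4\}$ & 1.9992 & 1.9943 & 0.00998846 & 205.6\\ \hline
\end{tabular}
\caption{An instance with $\mu_e=100$, $\sigma^2=1$ and $(n_1,n_2,n_3,n_4)=(1,26,26,10000)$. The last partition is optimal. The middle one is individually stable: player 4 refuses to admit player 1, and nobody gains by leaving to be alone or to pair with player 1. The ratio of their costs is about $1.477$.}
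\label{tab:example}
\end{table}

Table \ref{tab:example} shows how stability can be expensive. Player 4 blocks a move that would raise its own error by about five parts in a million, and would cut the total cost by almost a third. Our main theorem says that this example is close to the worst possible.

Let $\PoA_M$ be the supremum of $f_w(\Pi)/f_w(\Pi_{\mathrm{opt}})$ over all instances with $M$ players and all their individually stable partitions $\Pi$, where $\Pi_{\mathrm{opt}}$ is an optimal partition of the instance.

\begin{theorem}[Exact Price of Anarchy]\label{thm:poa}
Every weakly stable partition $\Pi$ satisfies $f_w(\Pi)\le\frac32 f_w(\Pi_{\mathrm{opt}})$. Moreover,
\[
\PoA_M=\begin{cases}1 & M\le 2,\\ 5/4 & M=3,\\ 3/2 & M\ge 4,\end{cases}
\]
and the same values hold with core stability in place of individual stability.
\end{theorem}

The proofs of the theorem and of the lemmas below are in Appendix \ref{app:poa}.

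\paragraph{Summary of proof technique}

Define the \emph{excess} of a coalition by
\[
\delta(C)=2c(C)-3w(C),
\]
and call $C$ \emph{wasteful} if $\delta(C)>0$. By Theorem \ref{thm:opt}, the bound of $3/2$ says that the excesses in $\Pi$ sum to at most $3\gamma(P)$.

We first show that wasteful coalitions contain only small players and welcome all sufficiently small newcomers. Two of them can coexist in a stable partition, but only if their values of $q$ are far apart relative to the excess. The excesses therefore telescope. Theorem \ref{thm:opt} then shows that the total excess can be absorbed whenever every other coalition costs at least that much. Finally, we show that a coalition that costs less must have substantially negative excess, which makes up the difference.

\paragraph{Statement and description of supporting lemmas}

If every size in $C$ is at most $1$, then $w(C)=N$, and so
\begin{equation}\label{eq:delta}
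\delta(C)=2-N-2q.
\end{equation}
By the first lemma, this formula covers every wasteful coalition of a stable partition.

\begin{lemma}\label{lem:large}
An individually rational coalition that contains a large player is not wasteful.
\end{lemma}

Next, we give three situations in which no member of a coalition will veto a newcomer.

\begin{lemma}[Welcoming]\label{lem:welcome}
A coalition $C$ welcomes a player $i\notin C$ of size $x$ in each of the following cases:
\begin{enumerate}
\item[(a)] $c(C+i)<2$;
\item[(b)] $\varepsilon:=1-q-N/2>0$ and $x\le\max(q,\frac14)+\varepsilon$;
\item[(c)] $N+q<1$ and $x\le1$.
\end{enumerate}
\end{lemma}

When there are no vetoes, somebody moves. \citet[Lemmas 15--18]{DKb} prove a statement of this kind for players of size at most $1/3$, and the first step of our proof is taken from their Lemma 17.

\begin{lemma}[Some move is vetoed]\label{lem:two}
Let $A$ and $B$ be distinct coalitions of a weakly stable partition, with $N_A+q_A<2$ and $N_B+q_B<2$. Let $i$ be a smallest member of $A$ and $j$ a smallest member of $B$. Then $B$ does not welcome $i$, or $A$ does not welcome $j$.
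\end{lemma}

Combining Lemmas \ref{lem:welcome} and \ref{lem:two} bounds the total excess, however many wasteful coalitions there are.

\begin{lemma}[Telescoping]\label{lem:telescope}
Let $A_1,\dots,A_k$ be the wasteful coalitions of a weakly stable partition, ordered so that $q_{A_1}\ge\dots\ge q_{A_k}$. If $k\ge2$, then
\[
\sum_{i=2}^k\delta(A_i)<2q_{A_1}-\frac12
\qquad\text{and}\qquad
\sum_{i=1}^k\delta(A_i)<\frac32-N_{A_1}.
\]
\end{lemma}

The last ingredient of the general upper bound describes when a coalition with little data can coexist with a coalition of low cost.

\begin{lemma}[Coalitions of low cost]\label{lem:cheap}
Let $C$ and $D$ be distinct coalitions of a weakly stable partition, with $c(C)<2-N_D-q_D$. Then $N_C+q_C\ge2$ and $N_D>1/2$.
\end{lemma}

The two remaining lemmas handle small numbers of players and supply the lower bounds. Part (c) of Lemma \ref{lem:lower} shows that the constant $3/2$ cannot be improved even if an additive term is allowed.

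\begin{lemma}[Few players]\label{lem:few}
A weakly stable partition is optimal if $M\le2$, and costs at most $5/4$ times the optimum if $M=3$.
\end{lemma}

\begin{lemma}[Lower bounds]\label{lem:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For every $M\ge4$ and $\rho<3/2$, some instance with $M$ players has a partition $\Pi$ that is individually stable and core stable, with $c(\Pi)>\rho\,\OPT(P)$.
\item[(b)] The same holds for $M=3$ and every $\rho<5/4$.
\item[(c)] For every $\rho<3/2$ and every $\beta>0$, some instance has an individually stable partition $\Pi$ with $c(\Pi)>\rho\,\OPT(P)+\beta$.
\end{enumerate}
\end{lemma}

\section{Conclusion}

We have determined the Price of Anarchy of the federated mean estimation game for every number of players, under both individual and core stability. Letting players choose their coalitions raises the average error per data point by at most one half, and no smaller guarantee is possible once there are four players.

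Our upper bound applies to every stable partition, but it does not show that one exists. We leave open the question of existence for arbitrary sizes, which \citet{DKa} raised for the core. It would also be interesting to find the exact Price of Stability, which measures the best stable partition. Finally, our constructions rely on vetoes, so the Price of Anarchy may be smaller under Nash stability, where a player needs no permission to join a coalition.

\section{Ethics and societal impact}

This is a theoretical study of a stylized model, and its guarantee concerns an average over data points. Such an average gives little weight to participants with few samples. In Table \ref{tab:example}, the total cost is within a factor $3/2$ of optimal, while the smallest participant has fifty times the error it would have in the optimal partition. Theorem \ref{thm:poa} should therefore not be read as a guarantee of fair treatment.

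\newpage
\appendix

\section{Alternate definitions of optimality}\label{app:other}

\citet[Appendix A]{DKb} also propose the unweighted cost $f_u(\Pi)=\sum_{C\in\Pi}\sum_{j\in C}\err_j(C)$, and leave its Price of Anarchy unanalyzed. Our construction shows that no constant bound exists.

\begin{corollary}
For every $M\ge4$, the Price of Anarchy with respect to $f_u$ is unbounded, under both individual and core stability.
\end{corollary}

\begin{proof}
In the stable partition built in the proof of Lemma \ref{lem:lower}(a), a player of arbitrarily small size $\eta$ is alone, so $f_u\ge\sigma^2/\eta$. By \eqref{eq:limits} below, when all players federate and $L$ is large enough, each has error at most $3\sigma^2$. The ratio is thus at least $1/(3M\eta)$.
\end{proof}

\section{Optimality calculation}\label{app:opt}

\begin{proof}[Proof of Lemma \ref{lem:formulas}]
(a) We have $\sum_{i\in C\setminus\{j\}}x_i^2+(N-x_j)^2=Nq+N^2-2Nx_j$. Substituting this in Lemma \ref{lem:error} gives $e_j(C)$. Multiplying by $x_j$ and summing gives $c(C)=N+(1+q)-2q$.

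(b) Since $q_{C+i}=q+\frac{x(x-q)}{N+x}$, we get $\lambda=x-\frac{x(x-q)}{N+x}=\frac{x(N+q)}{N+x}$. Lemma \ref{lem:error} gives
\[
x\,e_i(C+i)=\frac{x}{N+x}+\frac{xN(N+q)}{(N+x)^2}=\frac{x+N\lambda}{N+x}.
\]

(c) By (a) and the formula for $q_{C+i}$,
\[
e_j(C)-e_j(C+i)=\frac{x\,[(1+q-2x_j)(N+x)-N(x-q)]}{N(N+x)^2}.
\]
The bracket is least when $x_j=m$, and then it equals $F_C(x)$.

(d) We have $Nq=\sum_{j\in C}x_j^2\ge m^2$, so $N+q\ge2\sqrt{Nq}\ge2m$. The last inequality is equivalent to $d\le t$. Finally, $d\ge0$ because $q$ is an average of sizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Suppose $Z\subseteq X$ contains all the small players of $X$. The partition in which $Z$ federates and everybody else is alone has cost $w(X)+g(Z)$. By Lemma \ref{lem:one}, some partition of this form is optimal. Hence $\OPT(X)=w(X)+\gamma(X)$.

Now let $Z$ attain the minimum defining $\gamma(X)$. If $Z$ is empty, then there are no small players, and all the overheads are $0$. Otherwise, put $Z_j=Z\cap X_j$. The quantity $1-q_Z$ is the average of the quantities $1-q_{Z_j}$ over nonempty $Z_j$, with weights $N_{Z_j}/N_Z$. The remaining sum in \eqref{eq:g} is additive and nonnegative. Therefore
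\[
g(Z)\ge\sum_{j:\,Z_j\ne\emptyset}\frac{N_{Z_j}}{N_Z}\,g(Z_j)\ge\min_j\gamma(X_j),
\]
where the last step holds because $Z_j$ contains all the small players of $X_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Call a block exceptional if it is not a single large player, and take an optimal partition with the fewest exceptional blocks. Suppose that it has two, $A$ and $B$. Let $j$ be a largest player of $A\cup B$, say $j\in A$, and let $m=x_j$.

If $m<1$, merge the two blocks. The cost falls by $(1-q_A)+(1-q_B)-(1-q_{A\cup B})$. This is nonnegative, because $1-q_{A\cup B}$ is a weighted average of the two positive numbers $1-q_A$ and $1-q_B$.

If $m\ge1$, replace $A$ and $B$ by $\{j\}$ and $R=(A\cup B)\setminus\{j\}$. For $Y\in\{A,B,R\}$, put $u_Y=m-q_Y\ge0$. The cost falls by $u_A+u_B-u_R$. Since
\[
N_Ru_R=\sum_{i\in R}x_i(m-x_i)=N_Au_A+N_Bu_B
\]
and $N_A-m\ge u_A$ by Lemma \ref{lem:formulas}(d), we have
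\[
N_R(u_A+u_B-u_R)=(N_B-m)u_A+(N_A-m)u_B\ge u_A(N_B-m+u_B)=u_A(N_B-q_B)\ge0.
\]
In both cases we obtain an optimal partition with fewer exceptional blocks, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ir}]
Let $i$ be a large player and $Z$ a coalition not containing it. By Lemma \ref{lem:formulas}(b), $g(Z+i)\le g(Z)$ if and only if $x_i(N_Z+q_Z)\le N_Z+x_i$. This rearranges to
\begin{equation}\label{eq:stay}
\Bigl(1-\frac1{x_i}\Bigr)N_Z^2\le\sum_{j\in Z}x_j(1-x_j).
\end{equation}
If $i\in C$ and $|C|\ge2$, then individual rationality and Lemma \ref{lem:formulas}(b) give \eqref{eq:stay} for $Z=C\setminus\{i\}$. Deleting large players from $Z$ does not increase the left side or decrease the right side. So $g(Z+i)\le g(Z)$ for every nonempty $Z\subseteq C\setminus\{i\}$ that contains the small players of $C$. The same inequality holds for $Z=\emptyset$, since $g(\{i\})=0$.

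Starting from any $Z$ allowed in the definition of $\gamma(C)$, we can thus add the missing players one at a time without increasing $g$. Hence $g(C)\le g(Z)$, and $\gamma(C)=g(C)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
We may assume that $X$ has a small player. Let $Z$ attain $\gamma(X)$. By Lemma \ref{lem:formulas}(b), the cost of a coalition is nondecreasing in the size of each member (compare Lemma 6 of \citealp{DKb}). Replacing each size $x_i$ by $y_i=\min(x_i,1)$ therefore does not increase $c(Z)$, and it leaves $w(Z)$ unchanged. By \eqref{eq:g},
\[
g(Z)\ge1-\frac{\sum_{i\in Z}y_i^2}{w(Z)}=\frac{\sum_{i\in Z}y_i(1-y_i)}{w(Z)}.
\]
The numerator is the sum in the statement, and $w(Z)\le w(X)$.
\end{proof}

\section{Price of Anarchy}\label{app:poa}

We first deduce the theorem from Lemmas \ref{lem:large}--\ref{lem:lower}, and then prove those lemmas.

\begin{proof}[Proof of Theorem \ref{thm:poa}]
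Given Lemmas \ref{lem:few} and \ref{lem:lower}, it remains to show that $c(\Pi)\le\frac32\OPT(P)$ for every weakly stable $\Pi$. By Theorem \ref{thm:opt},
\[
E:=2c(\Pi)-3\,\OPT(P)=\sum_{C\in\Pi}\delta(C)-3\gamma(P),
\]
and we must show that $E\le0$. This is clear if no coalition is wasteful. Otherwise, let $\Delta$ be the sum of the excesses of the wasteful coalitions, and let $D$ be a wasteful coalition with the largest value of $q$. Call a coalition $C\in\Pi\setminus\{D\}$ \emph{cheap} if $c(C)<\Delta$.

We begin with the following claim:
\begin{equation}\label{eq:claim}
\text{if } C_0\in\Pi \text{ is not cheap and } \gamma(P)\ge\gamma(C_0), \text{ then } E\le0.
\end{equation}
Lemma \ref{lem:ir} gives $\delta(C_0)-3\gamma(C_0)=-c(C_0)$, so
\[
E\le\sum_{C\in\Pi\setminus\{C_0\}}\delta(C)-c(C_0).
\]
If $C_0\ne D$, the right side is at most $\Delta-c(C_0)\le0$. If $C_0=D$, it is at most $\Delta-\delta(D)-1$. By Lemma \ref{lem:telescope}, $\Delta-\delta(D)$ is either $0$ or less than $2q_D-\frac12$. Also $3q_D\le N_D+2q_D<2$, so $\Delta-\delta(D)<1$. This proves \eqref{eq:claim}.

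\medskip\noindent
\textbf{Case 1: no coalition is cheap.}
Theorem \ref{thm:opt}, applied to the blocks of $\Pi$, gives some $C_0\in\Pi$ with $\gamma(P)\ge\gamma(C_0)$. Now \eqref{eq:claim} applies.

\medskip\noindent
\textbf{Case 2: some coalition is cheap.}
Every coalition costs at least $1$, so $\Delta>1$. We first check that
\[
\Delta\le2-N_D-q_D.
\]
If $D$ is the only wasteful coalition, this follows from \eqref{eq:delta}. If there are several, Lemma \ref{lem:telescope} gives $1<\Delta<\frac32-N_D$. Then $q_D\le N_D<\frac12$, and the inequality follows again.

Lemma \ref{lem:cheap} now shows that $N_D>\frac12$, and that $N_C+q_C\ge2$ for every cheap $C$. Since $N_D>\frac12$, the second alternative above is impossible. So $D$ is the only wasteful coalition, and
\begin{equation}\label{eq:D}
\Delta=\delta(D)<\tfrac32-2q_D.
\end{equation}

Let $C$ be any cheap coalition. By \eqref{eq:D}, it has $t+d=N-q=c(C)-1<\frac12$. In particular $t<\frac12$, so $w(C)=\min(m,1)+t<\frac32$. If $m\le1$, then
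\[
\delta(C)=2-\tfrac32(N+q)+\tfrac12(N-q)<2-3+\tfrac14=-\tfrac34.
\]
If $m>1$, then $d\le t$ gives
\[
\delta(C)=2(1+t+d)-3(1+t)=-1+2d-t\le-1+\tfrac12(t+d)<-\tfrac34.
\]

If at least two coalitions are cheap, then $\sum_{C\in\Pi}\delta(C)<\frac32-2\cdot\frac34=0$, and we are done. So suppose that $C$ is the only cheap coalition. Apply Theorem \ref{thm:opt} to the partition obtained from $\Pi$ by merging $C$ and $D$. If the minimum is attained at a block other than $C\cup D$, then \eqref{eq:claim} applies. Otherwise, Lemma \ref{lem:trunc} gives
\[
\gamma(P)\ge\gamma(C\cup D)\ge\frac{N_D(1-q_D)}{N_D+w(C)}\ge\frac{1-q_D}{4},
\]
where we used that $D$ has only small players, that $N_D>\frac12$, and that $w(C)<\frac32$. Together with \eqref{eq:D}, this yields
\[
E\le\delta(D)+\delta(C)-3\gamma(P)<\tfrac32-2q_D-\tfrac34-\tfrac34(1-q_D)=-\tfrac54q_D<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
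Let $S$ be the set of small players of the coalition $C$, let $T$ be their total size, and let $j\in C$ be large. By \eqref{eq:g} we have $g(S)\le1$ and $g(S+j)=d_{S+j}\le t_{S+j}=T$. Lemma \ref{lem:ir} therefore gives $g(C)\le\min(1,T)$. Since $w(C)\ge1+T$,
\[
\delta(C)=2g(C)-w(C)\le2\min(1,T)-(1+T)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:welcome}]
In each case we show that $F_C(x)>0$.

(a) The hypothesis says that $N-q+\frac{x(N+q)}{N+x}<1$. Clearing the denominator gives $(1-N+q)N>x(2N-1)$. Since $d\le t$, we have $2d\le N-q$ and $m+d\le N$. Hence
\[
F_C(x)\ge(1-N+q)N-x(2N-1)>0.
\]

(b) Put $G=1+q-2m$, so that $F_C(x)=G(N+x)-N(x-q)$. Since $2m\le2\sqrt{Nq}\le N/2+2q$, we have
\begin{equation}\label{eq:G}
G\ge\varepsilon>0.
\end{equation}
If $x\le q+\varepsilon$, then $F_C(x)\ge\varepsilon(N+x)-N\varepsilon>0$. This settles the case $q\ge\frac14$.

Now suppose that $r:=\frac14-q>0$. The function $F_C$ is affine and $F_C(0)=N(G+q)>0$, so it suffices to consider $x=\frac14+\varepsilon$. In that case $x-q=r+\varepsilon$. Using $2m\le\frac12+2m^2\le\frac12+2Nq$ and $N=2-2q-2\varepsilon$, we get
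\[
G\ge\tfrac12-3q+4q^2+4q\varepsilon=r+\varepsilon-4r(\varepsilon-r).
\]
Therefore
\[
F_C(x)\ge x(r+\varepsilon)-4r(\varepsilon-r)(N+x).
\]
This is positive if $\varepsilon\le r$. If $\varepsilon>r$, then $N+x=\frac74+2r-\varepsilon<2$ and $x>r+\varepsilon$, so
\[
F_C(x)>(r+\varepsilon)^2-8r(\varepsilon-r)=(\varepsilon-3r)^2\ge0.
\]

(c) Here $\varepsilon=1-q-N/2>0$, so \eqref{eq:G} holds and $F_C(0)>0$. Since $1-q>N$ and $N<1$,
\[
F_C(1)\ge\varepsilon(N+1)-N(1-q)=1-q-\frac{N(N+1)}2>\frac{N(1-N)}2>0.
\]
As $F_C$ is affine, it is positive on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Put $a=x_i$ and $b=x_j$. All sizes in $A\cup B$ are less than $1$, by Lemma \ref{lem:formulas}(d). Suppose that $B$ welcomes $i$ and $A$ welcomes $j$. Weak stability then requires
\begin{equation}\label{eq:nomove}
e_i(A)\le e_i(B+i)\qquad\text{and}\qquad e_j(B)\le e_j(A+j).
\end{equation}

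\medskip\noindent
\textbf{Step 1: comparing the two players.}
In any coalition $Y$ containing both players, $e_j(Y)-e_i(Y)=2(a-b)/N_Y$. Also $e_j(B+i)<e_j(B)$ and $e_i(A+j)<e_i(A)$, because both players are welcomed. So \eqref{eq:nomove} implies
\[
e_i(A)<e_j(B)-\frac{2(a-b)}{N_B+a}
\qquad\text{and}\qquad
e_j(B)<e_i(A)+\frac{2(a-b)}{N_A+b}.
\]
Adding these gives $(a-b)\bigl(\frac1{N_A+b}-\frac1{N_B+a}\bigr)>0$. By symmetry we may assume that $a>b$, and then $N_A<N_B+a$.

The first inequality in \eqref{eq:nomove} reads
\begin{equation}\label{eq:istays}
\frac{1+q_A-2a}{N_A}\le\frac{1+q_{B+i}-2a}{N_B+a}.
\end{equation}
The numerator on the left is at least $1-a>0$, and $N_A<N_B+a$. Hence $q_{B+i}>q_A\ge a$. Since $q_{B+i}$ is a weighted average of $q_B$ and $a$, we conclude that
\[
q_B>q_A\ge a>b.
\]

\medskip\noindent
\textbf{Step 2: using that $j$ stays.}
Since $b<q_A$, we have $q_{A+j}\le q_A$. The second inequality in \eqref{eq:nomove} therefore gives
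\[
\frac{1+q_B-2b}{N_B}\le\frac{1+q_A-2b}{N_A}.
\]
Both numerators are positive and $q_A<q_B$, so
\[
\frac{N_A}{N_B}\le\frac{1+q_A-2b}{1+q_B-2b}\le\frac{1+q_A}{1+q_B}.
\]
Using this and $q_A\ge a$, we can bound the left side of \eqref{eq:istays} from below:
\[
\frac{1+q_A-2a}{N_A}=\Bigl(1-\frac{2a}{1+q_A}\Bigr)\frac{1+q_A}{N_A}\ge\frac{1-a}{1+a}\cdot\frac{1+q_B}{N_B}.
\]

\medskip\noindent
\textbf{Step 3: showing that $i$ moves.}
Write $N=N_B$ and $q=q_B$. Substituting the last bound in \eqref{eq:istays} and clearing denominators gives $H\le0$, where
\[
H=(1-a)(1+q)(N+a)^2-(1+a)N\bigl[(1-2a)(N+a)+Nq+a^2\bigr].
\]
Expanding shows that
\[
H=aN\bigl[(1-a)^2+2a(1-q)-2(N-1)(q-a)\bigr]+a^2(1+q)(1-a).
\]
We have $a<q<1$ and $N-1<1-q$, so
\[
2(N-1)(q-a)\le2(1-q)(q-a)\le\tfrac12(1-a)^2.
\]
Thus $H>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:telescope}]
Write $q_i=q_{A_i}$ and $\hat q_i=\max(q_i,\frac14)$. By Lemma \ref{lem:large} and \eqref{eq:delta}, each $A_i$ satisfies $N+2q<2$. By Lemma \ref{lem:welcome}(b), it welcomes every outsider of size at most $\hat q_i+\delta(A_i)/2$.

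Fix $i<k$. A smallest member of $A_{i+1}$ has size at most $q_{i+1}\le q_i$, so $A_i$ welcomes it. By Lemma \ref{lem:two}, $A_{i+1}$ does not welcome a smallest member of $A_i$. That player has size at most $q_i$, and hence
\[
q_i>\hat q_{i+1}+\tfrac12\delta(A_{i+1}).
\]
In particular $q_i=\hat q_i$, and $\delta(A_{i+1})<2(\hat q_i-\hat q_{i+1})$. Summing over $i<k$ gives
\[
\sum_{i=2}^k\delta(A_i)<2(q_1-\hat q_k)\le2q_1-\tfrac12.
\]
Adding $\delta(A_1)=2-N_{A_1}-2q_1$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheap}]
Since $c(C)\ge1$, we have $N_D+q_D<1$. Let $j$ be a smallest member of $D$ and put $b=x_j$, so that $2b\le N_D+q_D<1$. Lemma \ref{lem:formulas}(b) and $q_C\le N_C$ give $c(C+j)\le c(C)+2b<2$. By Lemma \ref{lem:welcome}(a), $C$ welcomes $j$.

If $N_C+q_C<2$, then all members of $C$ are small, and $D$ welcomes each of them by Lemma \ref{lem:welcome}(c). This contradicts Lemma \ref{lem:two}. So $N_C+q_C\ge2$.

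It follows that $N_C\ge1$, and therefore $q_{C+j}\le\max(q_C,b)\le N_C$. Since $j$ is welcomed by $C$ but does not move,
\[
\frac{1-b}{N_D}\le e_j(D)-1\le e_j(C+j)-1\le\frac{1+N_C-2b}{N_C+b}<2(1-b).
\]
The last step holds because
\[
2(1-b)(N_C+b)-(1+N_C-2b)=(N_C-1)(1-2b)+2b(1-b)>0.
\]
Hence $N_D>\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Put $h(u,v)=2uv/(u+v)$. By Lemma \ref{lem:formulas}, a pair with sizes $u$ and $v$ has cost $1+h$, where $h=h(u,v)$. Its member of size $v$ has error
\begin{equation}\label{eq:pair}
\frac1v-\frac{h(1-h)}{2v^2}.
\end{equation}

A weakly stable partition with a single block is optimal, by Lemma \ref{lem:ir}. If all players are alone in a weakly stable partition, then \eqref{eq:pair} shows that $h\ge1$ for every pair, so each pair costs at least $2$. Three players with sizes $x,y,z$ then cost $1+2(xy+yz+zx)/(x+y+z)\ge3$ together, since $2uv\ge u+v$ for each pair. So for $M\le3$ this partition is also optimal.

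It remains to consider a pair $C$ with sizes $y\le z$, together with a lone player $i$ of size $x$. Put $h=h(y,z)$, which is at most $1$ by individual rationality, and put $\lambda=c(C+i)-c(C)$. The partition costs $2+h$, and the grand coalition costs $1+h+\lambda$. The symbols $N,q,d$ will refer to $C$.

\medskip\noindent
\textbf{Step 1: $x\ge y$.}
Suppose that $x<y$, and put $h'=h(x,z)<h\le1$. By \eqref{eq:pair}, $\{i\}$ welcomes the player of size $z$. That player does not move, so $h'(1-h')\le h(1-h)$, which means that $h+h'\le1$. Using $N+q=2z+2y^2/N$, the inequality
\[
\lambda=\frac{x(N+q)}{N+x}<\frac{2xz}{x+z}=h'
\]
reduces to $xy<z^2$, which is true. So $\lambda<1$ and $c(C+i)<2$. By Lemmas \ref{lem:formulas}(b) and \ref{lem:welcome}(a), player $i$ wishes to join $C$ and is welcomed, a contradiction.

\medskip\noindent
\textbf{Step 2: comparison with the partitions other than the grand coalition.}
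Since $x\ge y$, every pair has $h$-value at least $y\ge h/2$. Each such partition therefore costs at least $2+h/2$, and $(2+h)/(2+h/2)\le6/5$.

\medskip\noindent
\textbf{Step 3: comparison with the grand coalition.}
We may assume that $\lambda<1$, since otherwise the grand coalition is no cheaper. Then $i$ wishes to join $C$, so it is not welcomed. Lemma \ref{lem:welcome}(a) gives $1+h+\lambda\ge2$.

We claim that also $\lambda\ge\frac12$. If not, then $x(2N+2q-1)<N$. We have $dN=y(z-y)$, and $d\le y$ gives
\[
N+z+d-1=(2N+2q-1)-(y+2z-3d)\le(2N+2q-1)-2(z-y).
\]
Consequently,
\[
F_C(x)\ge N-x(2N+2q-1)+2(x-y)(z-y)>0,
\]
so $i$ is welcomed after all. This proves the claim, and we obtain
\[
\frac{2+h}{1+h+\lambda}=1+\frac{1-\lambda}{1+h+\lambda}\le\frac54.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
All sizes will be rational. Let $Q$ be a fixed coalition, let $j\in Q$, and let $\ell$ be a further player whose size $L$ tends to infinity. Put
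\[
U(Q)=N_Q-N_Q^2-\sum_{i\in Q}x_i^2,\qquad U(\emptyset)=0.
\]
Lemma \ref{lem:formulas} gives
\begin{equation}\label{eq:limits}
\begin{gathered}
c(Q+\ell)=1+2N_Q+o(1),\qquad
e_\ell(Q+\ell)=\frac1L-\frac{U(Q)+o(1)}{L^2},\\
e_j(Q+\ell)=2+\frac{1-2N_Q-2x_j+o(1)}{L}.
\end{gathered}
\end{equation}
Indeed, the first two formulas follow from part (b) of that lemma, where $\lambda\to N_Q+q_Q$. The third follows from the first, because part (a) gives $e_j(Y)=2+(2-c(Y)-2x_j)/N_Y$. So for large $L$, player $\ell$ prefers partners with a greater value of $U$, and each partner of $\ell$ prefers a greater value of $N_Q$.

\medskip\noindent
(a) Fix $\tau\in(\frac12,\frac23)$ and put $s=\tau/(M-2)$, so that $\tau+s<1$. Fix any $\eta$ with $0<\eta<\min\{s,(1-\tau-s)/2\}$. The players are $\ell$, a set $S$ of $M-2$ players of size $s$, and one player $v$ of size $\eta$. Let $\Pi=\{S+\ell,\{v\}\}$.

We show that for large $L$, every coalition $B\notin\Pi$ has a member that is strictly worse off in $B$ than in $\Pi$. This implies both individual and core stability. There are four possibilities.
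\begin{itemize}
\item $\ell\notin B$. Then $B$ meets $S$, and $s-q_B\le\eta(s-\eta)/N_B\le\eta$. A member of $B\cap S$ has error at least $1+(1-s-\eta)/(\tau+\eta)>2$, while its error in $\Pi$ tends to $2$.
\item $\ell\in B$ and $B\cap S=\emptyset$. Then $U(B\setminus\{\ell\})\le\eta<\tau(1-\tau-s)=U(S)$, so $\ell$ is worse off.
\item $\ell\in B$ and $\emptyset\ne B\cap S\ne S$. Then $N_{B\setminus\{\ell\}}\le\tau-s+\eta<\tau$, so the members of $B\cap S$ are worse off.
\item $B$ contains all the players. Then $U(S+v)-U(S)=\eta(1-2\tau-2\eta)<0$, so $\ell$ is worse off.
\end{itemize}
As $L\to\infty$, the cost of $\Pi$ tends to $2+2\tau$, and the cost of the grand coalition tends to $1+2\tau+2\eta$. The ratio of these limits tends to $3/2$ as $\tau\to\frac12$ and $\eta\to0$.

\medskip\noindent
(b) Fix $s\in(\frac14,\frac13)$. The players are $\ell$ and two players $u,v$ of size $s$, and $\Pi=\{\{u,\ell\},\{v\}\}$. Let $L$ be large. The error of $u$ in $\Pi$ is close to $2$, so $u$ is strictly worse off alone, where its error is $1/s>3$, and in $\{u,v\}$, where its error is $1+(1-s)/(2s)>2$. Since $U(\{u\})=s(1-2s)$ exceeds both $0$ and $U(\{u,v\})=2s(1-3s)$, player $\ell$ is strictly worse off alone and in the grand coalition. The only other coalition outside $\Pi$ is $\{v,\ell\}$. A single player can form it only if $\ell$ moves, and $\ell$ is indifferent between it and $\{u,\ell\}$. So $\Pi$ is individually stable and core stable.

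The cost of $\Pi$ divided by that of the grand coalition tends to $(2+2s)/(1+4s)$ as $L\to\infty$. This tends to $5/4$ as $s\to\frac14$.

\medskip\noindent
(c) We may assume that $\rho>0$. Fix $\tau\in(\frac12,1)$ with $1+2\tau>\rho(1+\tau)$, and an integer $k\ge2$ with $\tau+\tau/k<1$. Let $C$ consist of $k$ players of size $\tau/k$ and one player of size $L$. For large $L$, \eqref{eq:limits} shows that $C$ is individually rational and that $c(C)>\rho(1+\tau)$. Also $d_C=c(C)-1-\tau\to\tau>\frac12$, so for large $L$ we have $F_C(x)<0$ for every $x>0$. Thus the largest member vetoes every newcomer.

Fix such an $L$. A partition $\Pi$ made of $K$ disjoint copies of $C$ is then individually stable, and it costs $Kc(C)$. Placing all the small players in one coalition and leaving the others alone shows that $\OPT(P)\le1+K(1+\tau)$. Hence $c(\Pi)-\rho\,\OPT(P)\to\infty$ as $K\to\infty$.
\end{proof}

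\end{document}
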